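# A short proof that real structures and orientations lift to crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubin and Dąbrowski showed that a real structure and an orientation cycle on a $G$-invariant spectral triple lift to the spectral triple on the crossed product, with the KO-dimension shifted by one. We give a short, self-contained proof. One construction covers both of their real structures, both parities and all KO-dimensions. The order conditions follow from the fact that the lifted real structure exchanges left and right translations. The Hochschild identity needed for the orientation is checked on a single generator. We also show that the second-order condition, contrary to what was stated, lifts only in degenerate cases.

## 1. Setting and results

### The crossed product triple

Let $(\mathcal A,H,D)$ be a spectral triple on a unital $C^*$-algebra $A\subseteq\mathcal L(H)$. It is either odd, or even with grading $\chi$. Let a discrete group $G$ act on $A$ by automorphisms $\alpha_g$ preserving $\mathcal A$. We assume that the triple is *$G$-invariant*: there is a unitary representation $u$ of $G$ on $H$, commuting with $D$ and with the grading, such that $u_gau_g^*=\alpha_g(a)$.

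Let $l:G\to\mathbb R$ be a *proper Dirac weight*. This means that the sets $\{|l|\le r\}$ are finite and that each function $l_g(x)=l(x)-l(g^{-1}x)$ is bounded.

With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, put
$$
(H_0,D_0,\gamma)=\begin{cases}(H,\ D,\ \chi)&\text{in the even case},\\ (H\otimes\mathbb C^2,\ D\otimes\sigma_1,\ 1\otimes\sigma_2)&\text{in the odd case}.\end{cases}
$$
Both $A$ and $u$ act on $H_0$ through $H$. In either case, $\gamma$ is a self-adjoint unitary that anticommutes with $D_0$ and commutes with $A$ and $u$.

Let $\widehat H=\bigoplus_{x\in G}H_0\otimes\delta_x$, and call the summands *fibres*. Bounded operators on $H_0$ act on $\widehat H$ fibrewise. Define
$$
V_g(\xi\otimes\delta_x)=u_g\xi\otimes\delta_{gx},\qquad \widehat D=\bigoplus_{x\in G}\bigl(D_0+l(x)\gamma\bigr).
$$
The algebra $\mathcal B=C_c(G,\mathcal A)$ acts by $a\delta_g\mapsto aV_g$. The triple $(\mathcal B,\widehat H,\widehat D)$ is the crossed product triple of [RD, §3.2]. It is odd if the base is even. If the base is odd, it is even with grading $\widehat\chi=1\otimes\sigma_3$.

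We recall why it is a spectral triple on $A\rtimes_rG$. Conjugation by $\bigoplus_xu_x^*$ turns the representation into the regular one. The self-adjoint operator $\widehat D$ has compact resolvent, since $\widehat D^2=\bigoplus_x(D_0^2+l(x)^2)$ and $l$ is proper. Finally,
$$
[\widehat D,aV_g]=\bigl([D_0,a]+l_g\,\gamma a\bigr)V_g \tag{1}
$$
is bounded, where $l_g$ acts on the fibre at $x$ as the scalar $l_g(x)$. Identities involving $\widehat D$ are checked on the core of finitely supported vectors with values in $\operatorname{Dom}D_0$, and extend by closedness.

### Real structures

A *real structure of KO-dimension* $n\in\mathbb Z_8$ is an antiunitary $J$ such that $[a,JbJ^{-1}]=0$ for $a,b\in A$ (the *zeroth-order condition*) and
$$
J^2=\varepsilon,\qquad JD=\varepsilon'DJ,\qquad J\chi=\varepsilon''\chi J\quad\text{(even case)}.
$$
Here $n$ has the parity of the triple, and $\varepsilon'=1$ for even $n$. Write $\eta=\varepsilon''$ for even $n$ and $\eta=\varepsilon'$ for odd $n$. The signs are:

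| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\varepsilon$ | + | + | − | − | − | − | + | + |
| $\eta$ | + | − | − | + | + | − | − | + |

The *first-order condition* is $[[D,a],JbJ^{-1}]=0$, and the *second-order condition* is $[[D,a],J[D,b]J^{-1}]=0$, for all $a,b\in\mathcal A$.

**Theorem A.** *Let $J$ be a real structure of KO-dimension $n$ on $(\mathcal A,H,D)$. Let $x\mapsto\bar x$ be an involutive anti-automorphism of $G$, let $s=\pm1$, and suppose that*
$$
u_xJu_{\bar x}=J,\qquad l(\bar x)=-s\,l(x)\qquad(x\in G). \tag{2}
$$

1. *The crossed product triple has a real structure $\widehat J$ of KO-dimension $n+s$.*
2. *This $\widehat J$ satisfies the first-order condition if and only if $J$ does and $l-l(e)$ is a homomorphism.*

The two settings of [RD] are special cases.

- **Case I:** $\bar x=x^{-1}$ and $s=1$. Then (2) says that $J$ commutes with $u$ and that $l(x^{-1})=-l(x)$. The new KO-dimension is $n+1$. This gives [RD, Theorem 4.1 and Proposition 4.5].
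- **Case II:** $G$ is abelian, $\bar x=x$ and $s=-1$. Then (2) says that $u_xJu_x=J$, with no further condition on $l$. The new KO-dimension is $n-1$. This gives [RD, Theorem 4.7 and Proposition 4.9].

### Orientations

Let $C_p(\mathcal A)=\mathcal A^{\otimes(p+1)}$, with Hochschild boundary $\mathsf b$, and put
$$
\pi_D(a_0\otimes\dots\otimes a_p)=a_0[D,a_1]\cdots[D,a_p].
$$
Following [RD], we allow coefficients in $\mathcal A\otimes\mathcal A^{\rm op}$, where $\mathcal A$ and $G$ act on the first factor only. Such a chain is a finite sum $c=\sum_kz_k\otimes b_k$ with $z_k\in C_p(\mathcal A)$ and $b_k\in\mathcal A^{\rm op}$. The boundary and the group act on the $z_k$ alone, and
$$
\pi_D(c)=\sum_kJb_k^*J^{-1}\,\pi_D(z_k).
$$
An *orientation cycle* is a cycle of degree $p\equiv n\pmod 8$ with $\pi_D(c)=\chi$ in the even case and $\pi_D(c)=1$ in the odd case. It is *strong* if $c=z\otimes1$.

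**Theorem B** ([RD, Theorem 5.6]). *In Case I, let $l$ be a nonzero homomorphism and let $c$ be a $G$-invariant orientation cycle. Then $(\mathcal B,\widehat H,\widehat D,\widehat J)$ has an orientation cycle $\widehat c$, which is strong if $c$ is.*

The condition $l\ne0$ is automatic for infinite $G$. It is used tacitly in [RD] and cannot be dropped (§5.3). The triple, $\widehat J$ and $\widehat c$ are all equivariant for the dual coaction (§5.1).

### Previous work and what is new

The crossed product triple is due to Bellissard, Marcolli and Reihani [BMR] for $G=\mathbb Z$, and to Hawkins, Skalski, White and Zacharias [HSWZ] in general. Cases I and II and Theorem B are the main results of Rubin and Dąbrowski [RD]; see also [R]. They adapt the tensor product formulas of Dąbrowski and Dossena [DD]. The triple has since been extended to twisted crossed products [AGIR] and Fell bundles [W], but I know of no later proof of the results on real structures and orientations.

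The main contribution here is the proof. Three short lemmas replace the computations of [RD].

| Step | In [RD] | Here |
|---|---|---|
| KO-signs | Case-by-case matrix checks, done for each of the two real structures | One rule, applied on $H_0$ before forming the crossed product (Lemma 1) |
| Order conditions | A separate expansion of commutators on vectors for each condition and each real structure | One commutation lemma, with no such expansion (Lemma 2) |
| Cycle property | Term-by-term boundary of a twisted shuffle product | The identity $\partial(v^{-1}tvt)=t-v^{-1}tv$ (Lemma 3) |

The general hypothesis (2), the converse in Theorem A(2), and the corrections in §§5.2–5.3 are also new.

Several ingredients have earlier sources. The operator $\widehat J$ for odd $n$ (up to sign) and the cycle $\widehat c$ are those of [RD]. The exchange of left and right translations is familiar from the modular conjugation of a von Neumann crossed product [H]. The homotopy in Lemma 3 is the classical one for inner automorphisms [L, §4.1], and we derive it from Drinfeld's description of the bar complex (see [G]). The proofs of Theorems A and B assume no result from these sources.

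## 2. The signs

Hats on signs refer to KO-dimension $n+s$.

**Lemma 1.** *There is an antiunitary $J_0$ on $H_0$ that conjugates the elements of $A$ and $u(G)$ as $J$ does, and satisfies*
$$
J_0^2=\widehat\varepsilon,\qquad J_0D_0=\widehat\varepsilon{\,}'D_0J_0,\qquad J_0\gamma=-s\,\widehat\varepsilon{\,}'\gamma J_0,
$$
*as well as $J_0\widehat\chi=\widehat\varepsilon{\,}''\widehat\chi J_0$ if $n$ is odd.*

*Proof.* The sign table shows that $\widehat\eta=-s\eta$ for even $n$ and $\widehat\eta=s\eta$ for odd $n$. It also shows that $\widehat\varepsilon=-\varepsilon$ exactly when $\eta=\widehat\eta=-1$.

Let $n$ be even, so that $\widehat\varepsilon{\,}'=\widehat\eta$. Take $J_0=J$ if $\widehat\eta=1$, and $J_0=J\chi$ if $\widehat\eta=-1$. Conjugation by $J_0$ multiplies $D$ by $\widehat\eta$ and $\chi$ by $\eta=-s\widehat\eta$. The square is correct because $(J\chi)^2=\eta\varepsilon$.

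Let $n$ be odd, so that $\widehat\varepsilon{\,}'=1$ and $\widehat\varepsilon{\,}''=\widehat\eta$. Let $\kappa$ be complex conjugation on $\mathbb C^2$. Conjugation by $\kappa,\ \sigma_1\kappa,\ \sigma_3\kappa,\ \sigma_2\kappa$ multiplies $(\sigma_1,\sigma_3)$ by the signs $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$ respectively. The first three have square $1$, and the last has square $-1$. Let $C$ be the one with signs $(\eta,\widehat\eta)$, and take $J_0=J\otimes C$. Then $J_0^2=\widehat\varepsilon$, and $J_0$ commutes with $D\otimes\sigma_1$. Since $C$ is antilinear, it multiplies $\sigma_2=i\sigma_1\sigma_3$ by $-\eta\widehat\eta=-s$. ∎

Write $T^\sharp=J_0TJ_0^{-1}$ for $T\in\mathcal L(H_0)$. By Lemma 1 we have $u_xJ_0u_{\bar x}=J_0$. Moreover, $A^\sharp$ commutes with $A$ and with $\gamma=\pm\gamma^\sharp$.

## 3. Proof of Theorem A

Define an antiunitary on $\widehat H$ by
$$
\widehat J(\xi\otimes\delta_x)=u_{\bar x}J_0\xi\otimes\delta_{\bar x}. \tag{3}
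$$

**Signs.** On the fibre at $x$, the square $\widehat J^2$ is $u_xJ_0u_{\bar x}J_0=J_0^2=\widehat\varepsilon$. Lemma 1 and (2) give
$$
u_{\bar x}J_0\bigl(D_0+l(x)\gamma\bigr)=\widehat\varepsilon{\,}'\bigl(D_0+l(\bar x)\gamma\bigr)u_{\bar x}J_0,
$$
which says that $\widehat J\widehat D=\widehat\varepsilon{\,}'\widehat D\widehat J$. For odd $n$ we have $\widehat J\widehat\chi=\widehat\varepsilon{\,}''\widehat\chi\widehat J$, because $u$ commutes with $\widehat\chi$. So $\widehat J$ has the signs of KO-dimension $n+s$.

**Left and right translations.** The right translations $R_g(\xi\otimes\delta_x)=\xi\otimes\delta_{xg}$ commute with $\mathcal L(H_0)$ and with every $V_h$. Since $\overline{xg}=\bar g\bar x$, formula (3) gives $\widehat JR_g=V_{\bar g}\widehat J$. As $\widehat J^2=\pm1$, it follows that
$$
\widehat JR_g\widehat J^{-1}=V_{\bar g},\qquad \widehat JV_g\widehat J^{-1}=R_{\bar g}. \tag{4}
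$$
Also, $\widehat J$ maps the fibre at $\bar x$ to the fibre at $x$ by $u_xJ_0=J_0u_{\bar x}^*$. Hence, for $T\in\mathcal L(H_0)$,
$$
\widehat JT\widehat J^{-1}=\bigoplus_xu_xT^\sharp u_x^*=\bigoplus_x(u_{\bar x}^*Tu_{\bar x})^\sharp. \tag{5}
$$

**Lemma 2.** *Let $S,T\in\mathcal L(H_0)$, and suppose that $S$ commutes with $(u_yTu_y^*)^\sharp$ for all $y\in G$. Then $SV_g$ commutes with $\widehat J\,TV_h\widehat J^{-1}$ for all $g,h\in G$.*

*Proof.* By (4), the second operator is $(\widehat JT\widehat J^{-1})R_{\bar h}$. The factor $R_{\bar h}$ commutes with $SV_g$. The factor $\widehat JT\widehat J^{-1}$ commutes with $S$ by (5). It also commutes with $V_g=\widehat JR_{\bar g}\widehat J^{-1}$, because $T$ commutes with $R_{\bar g}$. ∎

**Zeroth order.** Apply Lemma 2 with $S,T\in A$, and extend to $A\rtimes_rG$ by additivity and continuity. This proves part 1.

**First order.** Suppose that $J$ satisfies the first-order condition and that $\varphi=l-l(e)$ is a homomorphism. Then $l_g$ is the constant $\varphi(g)$, so (1) reads
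$$
[\widehat D,aV_g]=SV_g,\qquad S=[D_0,a]+\varphi(g)\gamma a .
$$
This $S$ commutes with $A^\sharp$. Lemma 2 with $T\in A$ gives the first-order condition for $\widehat J$.

Conversely, assume the first-order condition for $\widehat J$. Taking $a,b\in\mathcal A$ and restricting to the fibre at $e$ gives the condition for $J$. By (4), the operator $[\widehat D,V_g]=l_g\gamma V_g$ commutes with all right translations, so $l_g$ is constant. Thus $l(gx)-l(x)=l(g)-l(e)$ for all $g,x$, and $l-l(e)$ is a homomorphism. ∎

## 4. Proof of Theorem B

**Lemma 3.** *Let $v$ be invertible in a unital algebra $\mathcal B$, and let $\beta(a)=vav^{-1}$ act on chains factorwise. Define*
$$
P(a_0\otimes\dots\otimes a_p)=\sum_{j=0}^p(-1)^j\,a_0v^{-1}\otimes\beta(a_1)\otimes\dots\otimes\beta(a_j)\otimes v\otimes a_{j+1}\otimes\dots\otimes a_p. \tag{6}
$$
*Then $\mathsf bP+P\mathsf b=1-\beta$.*

*Proof.* Let $\mathcal F$ be the algebra obtained from $\mathcal B$ by freely adjoining a variable $t$, graded by the number of $t$'s. Let $\theta$ be the automorphism that fixes $\mathcal B$ and sends $t$ to $v^{-1}tv$. Define linear maps $\partial$ and $P$ on $\mathcal F$, both zero on $\mathcal B$, by
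$$
\begin{aligned}
\partial(t)&=1,&\partial(ww')&=\partial(w)w'+(-1)^{|w|}w\,\partial(w'),\\
P(t)&=\theta(t)t,& P(ww')&=P(w)w'+(-1)^{|w|}\theta(w)P(w').
\end{aligned}
$$
Since $\partial(\theta(t))=1$, the maps $\partial$ and $\theta$ commute. The mixed terms in $(\partial P+P\partial)(ww')$ therefore cancel, and $E=\partial P+P\partial$ satisfies
$$
E(ww')=E(w)w'+\theta(w)E(w').
$$
The map $1-\theta$ satisfies the same rule. Both maps vanish on $\mathcal B$, and they agree on $t$:
$$
E(t)=\partial(v^{-1}tvt)=t-v^{-1}tv .
$$
Hence $\partial P+P\partial=1-\theta$.

The maps $\partial,\theta,P$ are $\mathcal B$-bimodule maps, so they descend to $\mathcal F/[\mathcal B,\mathcal F]$. The part of this quotient in degree $p+1$ is $C_p(\mathcal B)$, via
$$
a_0t\,a_1t\cdots a_pt\ \longleftrightarrow\ a_0\otimes a_1\otimes\dots\otimes a_p .
$$
Here $\partial$ deletes one $t$ at a time with alternating signs, so it is $\mathsf b$ for $p\geq1$. The map $\theta$ becomes $\beta$, and $P$ becomes (6). For $p=0$, both $P\partial$ and $P\mathsf b$ vanish, so the identity holds there too. ∎

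Choose $g$ with $l(g)\neq0$ and take $v=\delta_g$, so that $\beta=\alpha_g$ on $\mathcal A$. For $a\in\mathcal A$ write $da=[D_0,a]$. By (1),
$$
[\widehat D,a]=da,\qquad[\widehat D,\beta(a)]=V_g\,da\,V_g^{-1},\qquad[\widehat D,V_g]=l(g)V_g\gamma .
$$
Apply $\pi_{\widehat D}$ to the $j$-th term of (6), with $a_0,\dots,a_p\in\mathcal A$. The factors $V_g^{\pm1}$ cancel, and $\gamma$ anticommutes with each $da$. What remains is
$$
(-1)^jl(g)\,a_0\,da_1\cdots da_j\,\gamma\,da_{j+1}\cdots da_p=l(g)\,\gamma\,a_0\,da_1\cdots da_p .
$$
Therefore, with $N=(p+1)l(g)$,
$$
\pi_{\widehat D}(Pz)=N\gamma\,\pi_{D_0}(z)\qquad(z\in C_p(\mathcal A)). \tag{7}
$$

Write $c=\sum_kz_k\otimes b_k$ with the $b_k$ linearly independent. Then each $z_k$ is a $G$-invariant cycle. By Lemma 3, $c'=\sum_kPz_k\otimes b_k$ is a cycle of degree $p+1$.

Invariance also shows that $\pi_{D_0}(z_k)$ commutes with $u$. So (5) and (7) give
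$$
\pi_{\widehat D}(c')=N\bigoplus_xu_x\,\gamma\omega\,u_x^*,\qquad\text{where }\ \omega=\sum_k(b_k^*)^\sharp\,\pi_{D_0}(z_k).
$$
For even $n$ we have $\omega=\chi$, so $\gamma\omega=1$. For odd $n$ we have $\omega=1\otimes\sigma_1^p=1\otimes\sigma_1$, so $\gamma\omega=-i\widehat\chi$. In both cases $\gamma\omega$ commutes with $u$.

Thus $\widehat c=c'/N$ for even $n$, and $\widehat c=ic'/N$ for odd $n$, is an orientation cycle. If $c=z\otimes1$, then $\widehat c$ is a multiple of $Pz\otimes1$ and so is strong. ∎

## 5. Complements

### 5.1 The dual coaction

The equivariance statements of [RD] amount to keeping track of fibres. Let $\lambda_g\in C_r^*(G)$ be the canonical unitaries, and let $\widehat\alpha(a\delta_g)=a\delta_g\otimes\lambda_g$ be the dual coaction. Define a unitary corepresentation on $\widehat H\otimes C_r^*(G)$ by
$$
W(\xi\otimes\delta_x\otimes q)=\xi\otimes\delta_x\otimes\lambda_xq .
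$$

- **The triple.** The operators $\widehat D$ and $\widehat\chi$ preserve fibres, so they commute with $W$. The operator $aV_g$ sends the fibre at $x$ to the fibre at $gx$, so $W(b\otimes1)W^*=\widehat\alpha(b)$ for $b\in A\rtimes_rG$.
- **The real structure.** Let $\dagger$ be the antilinear involution $\lambda_x\mapsto\lambda_{\bar x}$ of $\mathbb CG$; in Case I it is the adjoint. Since $\widehat J$ sends the fibre at $x$ to the fibre at $\bar x$, we have $(\widehat J\otimes\dagger)W(\psi\otimes1)=W(\widehat J\psi\otimes1)$ for finitely supported $\psi$. In Case I this extends to all $\psi$ by continuity. In Case II it says that $\widehat J$ conjugates multiplication by a character of $G$ to its inverse.
- **The cycle.** Each term of $\widehat c$ contains one $\delta_{g^{-1}}$, one $\delta_g$, and otherwise elements of $\mathcal A$. Its total $G$-degree is $e$, so $\widehat c$ is $\widehat\alpha$-invariant.

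### 5.2 The second-order condition

Propositions 4.6 and 4.10 of [RD] state that the second-order condition also lifts. The correct statement is as follows. The obstruction is of the same kind as in [DDM, Proposition 6(ii)].

**Proposition C.** *In Theorem A, suppose that $J$ satisfies the first-order condition and that $\varphi=l-l(e)$ is a homomorphism. Then $\widehat J$ satisfies the second-order condition if and only if $J$ does and either $\varphi=0$ or $[D,\mathcal A]=0$.*

*Proof.* By (1), (4) and (5),
$$
\widehat J[\widehat D,V_g]\widehat J^{-1}=\pm\varphi(g)\,\gamma R_{\bar g}.
$$
This operator anticommutes with $[\widehat D,a]=[D_0,a]$. Since $\gamma R_{\bar g}$ is unitary, the two commute only if $\varphi(g)[D,a]=0$. The condition for $J$ is also necessary: it is the condition for $\widehat J$ with $a,b\in\mathcal A$, restricted to the fibre at $e$.

For the converse, apply Lemma 2. If $\varphi=0$, take $S=[D_0,a]$ and $T=[D_0,b]$. If $[D,\mathcal A]=0$, take $S=\gamma a$ and $T=\gamma b$. ∎

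For example, take $\mathcal A=C^\infty(S^1)$ and $D=-i\,d/dx$, with $\mathbb Z$ acting by a rotation and $l(k)=k$. Let $Jf(x)=\overline{f(x)}$ in Case I, or $Jf(x)=\overline{f(-x)}$ in Case II. All the order conditions hold on the circle, since they involve only multiplication operators. By Proposition C, the second-order condition fails on the crossed product, which is the noncommutative torus.

The computations in [RD] show that the matrix entries of the relevant $2\times2$ operator matrices commute. The matrices themselves do not, because $\sigma_1\sigma_2=-\sigma_2\sigma_1$.

### 5.3 Two smaller corrections

For even $n$, the formulas printed in [RD] omit the factor $u_{\bar x}$ in (3). Without it, $V_g$ is conjugated to $u_{\bar g}^*R_{\bar g}$, which commutes with $A$ only if $\alpha_{\bar g}$ is trivial. Formula (3) repairs this, and the existence theorems hold as stated.

Theorem B needs $l\ne0$. If $G$ is finite, then $l=0$ is a proper homomorphism. For odd $n$, the image under $\pi_{\widehat D}$ of every chain then commutes with $1\otimes\sigma_1$, so it cannot equal $\widehat\chi$.

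### 5.4 The Kasparov product

For completeness, the factorisation in [RD, Theorem 3.13] also has a short proof, without Kucerovsky's criterion. Here the base triple is odd, and the commutators $[D,u_g]$ need only be bounded.

Let $X\in K^1(A\rtimes G)$ be the class of $(H,D)$, with $a\delta_g$ acting as $au_g$. Let $Y\in K^1(C^*(G))$ be the class of the operator $M_l$ of multiplication by $l$ on $\ell^2(G)$. By the Baaj–Julg formula [BJ], the external product $(X\otimes1_{C^*(G)})\otimes_{C^*(G)}Y$ is represented by $D\otimes1\otimes\sigma_1+1\otimes M_l\otimes\sigma_2$.

Pull back along the homomorphism $a\delta_g\mapsto a\delta_g\otimes\delta_g$. The external product becomes the crossed product triple, as observed in [AGIR]. The factor $X\otimes1_{C^*(G)}$ becomes $(H\otimes C^*(G),D\otimes1)$, with $a\delta_g$ acting as $au_g\otimes\delta_g$. This is by definition the Kasparov descent $j_G[D]$. Naturality of the Kasparov product gives $[\widehat D]=j_G[D]\otimes_{C^*(G)}Y$.
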